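\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Isostatic Disk Packings in a Fixed Container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isostatic conjecture predicts that a jammed packing of disks with generic
radii has the least number of contacts that jamming permits. We settle it in
every flat torus, where we determine all exceptions, and in every convex polygon.
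\end{abstract}

\maketitle

\section{Introduction}

A packing of disks is jammed when its contacts hold every disk in place.
We ask how many contacts such a packing has.
Fix a lattice $\Lambda\subset\RR^2$, and let $T=\RR^2/\Lambda$ be the
corresponding flat torus, of area $A$. A {\em packing} of $n$ disks in $T$ is a
$\Lambda$-periodic family of disks in the plane, with disjoint interiors, that
consists of $n$ orbits. A {\em contact} is an orbit of tangent pairs.
The packing is {\em (collectively) jammed} if every continuous motion through
packings in $T$ with the same radii is a translation. A jammed packing of
$n\ge2$ disks has at least $2n-1$ contacts. It is {\em isostatic} if it has
exactly $2n-1$. Equivalently, the contact forces that keep it in equilibrium
are unique up to scale. When a packing has loose disks, known as rattlers,
these notions are applied to its jammed part.

Let $k$ be the field generated by the coordinates of the vectors in $\Lambda$.
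We call a packing with radii $r_1,\ldots,r_n$ {\em generic} if the ratios
$r_2/r_1,\ldots,r_n/r_1$ are algebraically independent over $k$. For a given
torus, this excludes a set of ratios of measure zero. Nothing is assumed about
the common scale of the radii, since the disks are inflated until they jam.
The {\em isostatic conjecture} from the physics of granular materials
\cite{Mo,OSLN,Ro} predicts that generic jammed packings are isostatic.

The following packings need separate treatment. A packing of $N$ disks is a
{\em stack} if there is a basis $v,v'$ of $\Lambda$, and there are disks of the
packing with centers $x_j$ and radii $r_j$, for $j\in\ZZ$, such that
\begin{itemize}
\item $x_{j+N}=x_j+v'$, and $x_1,\ldots,x_N$ represent the $N$ orbits;
\item the disk at $x_j$ touches the disks at $x_{j+1}$ and $x_{j+1}+v$;
\item the components $y_j$ of the vectors $x_{j+1}-x_j$ along a fixed unit
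normal to $v$ are all positive.
\end{itemize}
A stack has at least $2N$ contacts, so it is not isostatic. Our main result
says that there is no other obstruction.

\begin{theorem}\label{main}
In any flat torus, a generic jammed packing of $n\ge2$ disks is either
isostatic or a stack.
\end{theorem}

\begin{corollary}\label{cases}
A generic jammed packing of $n\ge2$ disks is isostatic in each of the following
cases:
\begin{enumerate}
\item no reflection preserves $\Lambda$;
\item $n>2\sqrt3\,A/d^2$, where $d$ is the least length of a nonzero vector in
$\Lambda$;
\item $\Lambda$ is the square lattice and $n\ge3$;
\item $\Lambda$ is the hexagonal lattice.
\end{enumerate}
\end{corollary}

\begin{remark}
The closest earlier result that we know is due to Connelly, Gortler,
Solomonides and Yampolskaya \cite{CGSY}. They proved the conjecture when the
ratios of the radii and the shape of the lattice are jointly generic. This is
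a special case of Corollary~\ref{cases}~(1). Their hypothesis rules out the
square torus, which is the usual container in simulations.
Theorem~\ref{main} has no hypothesis on the lattice.
\end{remark}

In Section~\ref{secstress} we let the radii vary and study stresses whose sum
at each disk is zero. Connelly, Gortler and Theran \cite{CGT} used a sign count
in the style of Cauchy to show that finite packings in the plane carry no such
stresses. Packings in a torus can carry them. We show that, in a generic
packing, the support of a minimal one is a quotient of the square grid.

In Section~\ref{secgrid} we attach an angle to each face of this grid. The
variation of these angles turns out to be a Laplacian with positive weights.
In Section~\ref{secdeform} this allows us to deform the grid, inside the fixed
torus, until all its radii are equal. The disks may overlap along the way.
The compactness argument uses the coherent angle systems of Rivin \cite{Ri}
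and of Bobenko and Springborn \cite{BS}. Once the radii are equal, a
computation with characters shows that the grid came from a stack.
Section~\ref{secpoly} treats packings that are not jammed, and it proves the
isostatic conjecture in every convex polygon.

We end this introduction by showing that generic jammed stacks exist. The
construction is elementary, and we claim no novelty for it.

\begin{example}\label{exstack}
In a stack, $x_j$ is equidistant from $x_{j+1}$ and $x_{j+1}+v$. Hence
$(x_{j+1}-x_j)\cdot v=-|v|^2/2$, and we obtain
\begin{equation}\label{stackeq}
v'\cdot v=-\frac{N|v|^2}{2},\qquad
y_j^2=(r_j+r_{j+1})^2-\frac{|v|^2}{4},\qquad
\sum_{j=1}^N y_j=\frac{A}{|v|}.
\end{equation}
Conversely, suppose that a basis of $\Lambda$ satisfies the first equation and
that
$$\frac{2A}{\sqrt3\,|v|^2}\,<\,N\,<\,\frac{2\sqrt3\,A}{|v|^2}.$$
The solution of \eqref{stackeq} with equal radii is then a stack with no
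further contacts. We can perturb the ratios of the radii freely and restore the
last equation by rescaling the radii. The resulting stack is jammed: a small
change of $x_{j+1}-x_j$ that creates no overlap increases $y_j$, and the sum of
the $y_j$ is fixed. In the unit square torus we get two disks, centered at
$(0,0)$ and $(\frac12,\frac12)$, with $r_1+r_2=1/\sqrt2$ and four contacts.
\end{example}

\section{Stresses and Pressures}\label{secstress}

We begin with the linear algebra of contacts.

\begin{notation}
Joining the centers of tangent disks by segments gives the {\em contact graph}.
It is embedded in $T$, and it may have loops and multiple edges. An edge $e$
from disk $i$ to disk $j$ gives an equation
\begin{equation}\label{contact}
F_e\,:=\,|x_j+\lambda_e-x_i|^2-(r_i+r_j)^2\,=\,0,\qquad \lambda_e\in\Lambda .
\end{equation}
We set $\ell_e=r_i+r_j$. A sum over $e\ni i$ runs over the edges leaving $i$,
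with loops taken in both directions, and $u_e$ is the unit vector along which
$e$ leaves $i$. At each disk these unit vectors are distinct.
\end{notation}

We record a velocity $(\dot x_i,\dot r_i)$ of the $i$-th disk by the function
$h_i(u)=\dot x_i\cdot u+\dot r_i$ on the unit circle. The derivative of $F_e$
equals $-2\ell_e\,(h_i(u_e)+h_j(-u_e))$. A {\em deformation} of a subgraph is a
choice of velocities for its disks such that
\begin{equation}\label{lin}
h_i(u_e)+h_j(-u_e)=0
\end{equation}
for all its edges. A {\em stress} is a real function $\omega$ on the unoriented
edges such that $\sum_{e\ni i}\omega_eu_e=0$ for all $i$. Its {\em pressure} is
the vector with coordinates $p_i=\sum_{e\ni i}\omega_e$. A stress is
{\em neutral} if its pressure is zero. The neutral stresses are precisely the
linear relations among the equations \eqref{lin}.

The first lemma is standard; see \cite{Co,RW}. We include the short proof. It
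uses Stiemke's lemma, which states that a linear subspace of $\RR^m$ with no
nonzero nonnegative vector is orthogonal to a strictly positive vector.

\begin{lemma}\label{jam}
A jammed packing of $n\ge2$ disks has a stress whose pressure is positive at
every disk. Its number of contacts is $2n-2$ plus the dimension of the space of
stresses.
\end{lemma}

\begin{proof}
Suppose that $u_e\cdot(\dot x_j-\dot x_i)\ge0$ for all edges $e$. Then the
centers $x_i+t\dot x_i$ define a packing for small $t\ge0$, so $\dot x$ is a
translation. Thus the linear map
$\dot x\mapsto(u_e\cdot(\dot x_j-\dot x_i))_e$ has rank $2n-2$, and its image
contains no nonzero nonnegative vector. The stresses form the orthogonal
complement of this image, so some stress is positive on all edges. Every disk
has a contact because $n\ge2$.
\end{proof}

The next two lemmas follow ideas from \cite{CGSY,CGT}.

\begin{lemma}\label{generic}
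Consider a subgraph on $N$ disks of a generic packing. The vectors $\dot r$ of
its deformations span a space of dimension at least $N-1$. The pressures of its
stresses span a space of dimension at most one.
\end{lemma}

\begin{proof}
Number the disks $1,\ldots,N$. The ratios $r_2/r_1,\ldots,r_N/r_1$ are
algebraically independent over $k$. So there are $k$-derivations
$D_2,\ldots,D_N$ of $\RR$ with $D_j(r_i/r_1)=\delta_{ij}$. Applying $D_j$ to
\eqref{contact} shows that $(D_jx_i,D_jr_i)_i$ is a deformation. The $N-1$
vectors $D_jr$ are linearly independent. If we multiply \eqref{lin} by a stress
$\omega_e$ and sum over the edges, we get $\sum_ip_i\dot r_i=0$. This proves the
second claim.
\end{proof}

\begin{lemma}\label{signs}
Let $u_1,\ldots,u_m$ be distinct unit vectors in cyclic order. The nonzero
coefficients of a nontrivial relation $\sum\omega_j(u_j,1)=0$ change sign at
least four times around the circle. For $m=4$ there is exactly one relation up
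to scale, and its coefficients are nonzero and alternate in sign.
\end{lemma}

\begin{proof}
If there were at most two changes of sign, then some affine function $h$ would
have the sign of $\omega_j$ at each $u_j$ with $\omega_j\ne0$. This contradicts
$\sum\omega_jh(u_j)=0$. In particular, any three of the vectors $(u_j,1)$ are
independent, and the last statement follows.
\end{proof}

\begin{proposition}\label{square}
Let $\omega$ be a nonzero neutral stress of minimal support in a generic
packing. Let $G$ be the graph formed by its support, and let $N$ be the number
of its disks. Then $G$ has $2N$ edges. The subdivision of $T$ by $G$ is
isomorphic to the quotient of the unit square tiling of $\RR^2$ by a subgroup
$\Gamma\subset\ZZ^2$ of index $N$.
\end{proposition}

\begin{proof}
By minimality, $G$ is connected and its neutral stresses are the multiples of
$\omega$. If $G$ has $E$ edges, then its deformations form a space of dimension
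$3N-E+1$. Lemma~\ref{generic} and the two translations show that this dimension
is at least $N+1$. Hence $E\le2N$. By Lemma~\ref{signs}, all degrees are at
least four. So all degrees equal four, $E=2N$, and the signs of $\omega$
alternate around every vertex.

Let $U$ be a regular neighborhood of $G$ in $T$, of genus $g\le1$. By Euler's
formula, $U$ has $N+2-2g$ boundary curves. They follow closed walks in $G$ of
total length $4N$. The signs of $\omega$ alternate along each walk, so its
length is even. If a walk bounds a disk in $T\setminus U$, then it lifts to a
closed polygon in the plane, so its length is at least four.

Suppose that $g=0$. Then all components of $T\setminus U$ are disks, except for
one annulus or one torus with a hole. So at least $N$ of the $N+2$ walks bound
disks. The total length is at least $4N+4$, a contradiction.
Therefore $g=1$, all $N$ faces are disks, and all of them are quadrilaterals.
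Replacing each face by a unit square, we obtain a flat torus without cone
points. Its universal cover is the square tiling of the plane. The deck
transformations preserve the orientation and have no fixed points, so they are
translations.
\end{proof}

\section{Grids and Face Angles}\label{secgrid}

In this section and the next we keep the graph $G$ of
Proposition~\ref{square}, and we study all its realizations in the fixed
torus $T$.

\begin{notation}
We label the lifted disks of $G$ by $\ZZ^2$, respecting the orientation. This
gives an isomorphism $\lambda:\Gamma\to\Lambda$ such that
$x_{i+\gamma}=x_i+\lambda(\gamma)$ and $r_{i+\gamma}=r_i$. We translate so that
$x_0=0$. Let $W\subset\CC^{3N-2}$ be the scheme defined by the $2N$ equations
\eqref{contact} of $G$. Our packing gives a real point $P^0$ of $W$.

A {\em corner} $c$ is a pair of consecutive edges at a vertex. It belongs to one
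vertex and one face. We set $\eps_c=1$ for the lower left and upper right
corners of a face, and $\eps_c=-1$ for the other two. These signs alternate
around every vertex and every face.
\end{notation}

\begin{definition}
A {\em grid} is a real point of $W$ with positive radii such that the
counterclockwise angle $2a_c$ between the two edges of each corner $c$ lies in
$(0,2\pi)$, and
\begin{equation}\label{sums}
\sum_c a_c=\pi\quad\text{around every vertex and around every face.}
\end{equation}
The disks of a grid are allowed to overlap.
\end{definition}

The grids form an open subset of $W(\RR)$, and $P^0$ is a grid. The scheme $W$
is defined over $k$, and the coordinates of $P^0$ have transcendence degree at
least $N-1$ over $k$. So $P^0$ lies on an irreducible component $X$ of $W$ with
$\dim X\ge N-1$. We fix such a component.

\begin{lemma}\label{smooth}
Every grid $P\in X$ has a neutral stress $\omega$ that is positive on the
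horizontal edges and negative on the vertical edges. Near $P$, the grids in $X$
form a real manifold of dimension $N-1$. Its tangent space is the space of all
deformations of $P$ modulo translations. Every deformation of $P$ satisfies
\begin{equation}\label{second}
\sum_{e=ij}\frac{\omega_e}{\ell_e}
\Bigl(|\dot x_j-\dot x_i|^2-|\dot r_i+\dot r_j|^2\Bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The Zariski tangent space of $W$ at $P$ has dimension $N-2+s$, where $s$ is the
dimension of the space of neutral stresses. Since $\dim X\ge N-1$, we have
$s\ge1$. Since $G$ is connected, Lemma~\ref{signs} shows that $s=1$ and gives
the signs of $\omega$. Hence the tangent space has the same dimension as $X$.
So $W$ is smooth at $P$, and it agrees with $X$ near $P$. As $W$ and $P$ are
real, the statement about real points follows.

In particular, every deformation is, up to a translation, the velocity of a
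smooth curve in $W(\RR)$. We differentiate $\sum_e(\omega_e/\ell_e)F_e=0$ twice
along this curve, with the coefficients frozen at $P$. The acceleration drops
out because $\omega$ is neutral. What remains is \eqref{second}.
\end{proof}

We now attach a circle to each face of a grid. The faces need not be convex.
We traverse them counterclockwise, and we call the open half-plane to the left
of a side its {\em inner} half-plane.

\begin{lemma}\label{center}
The four angle bisectors of a face $f$ of a grid meet in a point $O_f$. It lies
in all four inner half-planes, and it has the same distance $R_f$ from the four
points of contact on the sides of $f$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_4$ be the reflections in the bisectors, in cyclic
order. Each one carries the point of contact and the inner half-plane of one
side to those of the next side. So $\sigma_4\sigma_3\sigma_2\sigma_1$ preserves
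the orientation, a half-plane, and a point on its boundary. Hence it is the
identity. Since $a_1+a_2<\pi$, the first two bisectors meet at a point $O_f$ in
the inner half-plane of their common side. This point is the center of the
nontrivial rotation $\sigma_2\sigma_1=\sigma_3\sigma_4$. So it is fixed by all
four reflections, and the lemma follows.
\end{proof}

Let $c$ be a corner with vertex $i$ and face $f$, and let $z$ be the point of
contact on either of its edges. The triangle $x_i\,z\,O_f$ has the angle $a_c$
at $x_i$. We write $t_c$ for its angle at $O_f$, and
$\beta_c=a_c+t_c\in(0,\pi)$ for its exterior angle at $z$. The law of sines
gives
\begin{equation}\label{sines}
\frac{r_i}{R_f}=\frac{\sin(\beta_c-a_c)}{\sin a_c}.
\end{equation}
For consecutive corners of a face, the angles $\beta_c$ are supplementary. So
there is a number $\beta_f\in(0,\pi)$ such that $\beta_c=\beta_f$ if $\eps_c=1$,
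and $\beta_c=\pi-\beta_f$ if $\eps_c=-1$. We call
$\beta=(\beta_f)\in\RR^N$ the vector of {\em face angles}. It depends smoothly
on the grid. The following proposition is the main result of this section.

\begin{proposition}\label{monotone}
Let $P\in X$ be a grid. The map $\beta$ sends a neighborhood of $P$ among the
grids in $X$ diffeomorphically onto a hypersurface in $\RR^N$. This hypersurface
has a normal vector at $\beta(P)$ whose coordinates are all positive.
\end{proposition}

\begin{proof}
We first compute $\dot\beta_f$ for an arbitrary deformation. For a corner $c$
with vertex $i$ and face $f$, let $n_c$ be the unit vector from $x_i$ towards
$O_f$. For a function $h(u)=\dot x\cdot u+\dot r$ we set
$$[h]_c=\dot x\cdot n_c+\dot r\cos a_c .$$
Differentiating $|O_f-x_i|^2=r_i^2+R_f^2+2r_iR_f\cos\beta_c$, we find
\begin{equation}\label{kite}
[h_i]_c=\dot O_f\cdot n_c-\dot R_f\cos t_c+\eps_cR_f\sin t_c\,\dot\beta_f .
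\end{equation}
Number the corners of $f$ counterclockwise by $\ZZ/4\ZZ$. By \eqref{sums} we
have $t_1+t_2+t_3+t_4=\pi$. The angle from $n_j$ to $n_{j+1}$ is $t_j+t_{j+1}$.
We claim that
\begin{equation}\label{ident}
\sum_j(-1)^j\sin t_{j+2}\cos t_j=0
\qquad\text{and}\qquad
\sum_j(-1)^j\sin t_{j+2}\;n_j=0 .
\end{equation}
The first identity says that $\sin(t_1+t_3)=\sin(t_2+t_4)$. The determinant of
$n_1$ with the second sum equals
$$\sin t_4\sin(t_1+t_2)+\sin t_1\sin(t_2-t_4)-\sin t_2\sin(t_1+t_4)=0 .$$
By symmetry the determinant with $n_2$ is zero as well, and this proves the
claim. From \eqref{kite} and \eqref{ident} we get
\begin{equation}\label{betadot}
2R_f\,(\sin t_1\sin t_3+\sin t_2\sin t_4)\,\dot\beta_f
=\sum_j\sin t_{j+2}\;\eps_j\,[h]_j ,
\end{equation}
where $[h]_j$ refers to the disk at the $j$-th corner.

Next we construct a deformation from any real function $\psi$ on the faces. Let
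$\omega$ be the stress in Lemma~\ref{smooth}. For each edge $e$ leaving a vertex
$i$ we require
\begin{equation}\label{psi}
\omega_e\,h_i(u_e)=\psi(\text{face left of }e)-\psi(\text{face right of }e).
\end{equation}
The four right hand sides at $i$ sum to zero, and $\omega$ is the only relation
among the four vectors $(u_e,1)$. So \eqref{psi} has a unique solution $h_i$.
Reversing $e$ changes the sign of the right hand side, so \eqref{lin} holds.

Fix a vertex $i$, and write $\psi_c$ for the value of $\psi$ on the face of a
corner $c$ at $i$. Then $h_i=\sum_b\psi_b\,h^b$, where $b$ runs over the four
corners at $i$, and $h^b$ solves \eqref{psi} for the value $1$ at the corner $b$
and $0$ at the other three. We have $\sum_bh^b=0$. The function $h^b$ has the
sign $\eps_b$ at the two edges of $b$, and it vanishes at the other two edges.
These are its only zeros on the circle, and it changes sign at both. Therefore
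$h^b$ has the sign $-\eps_c$ on the open arc of every corner $c\ne b$.

We claim that $[h^b]_c$ has the same sign. In terms of the polar angle $\theta$,
let $[\mu-\nu,\mu+\nu]$ be the arc between the two zeros that contains the arc
of $c$. Then $h^b=C(\cos(\theta-\mu)-\cos\nu)$, where $C$ has the sign
$-\eps_c$. The polar angle $\theta_c$ of $n_c$ satisfies
$|\theta_c-\mu|\le\nu-a_c$. Hence
$$[h^b]_c/C\,=\,\cos(\theta_c-\mu)-\cos\nu\cos a_c\,\ge\,\sin\nu\sin a_c\,>\,0 .$$
It follows that $\eps_c[h_i]_c$ is a linear combination, with positive
coefficients, of the three differences $\psi_c-\psi_b$. By \eqref{betadot},
$$\dot\beta_f=(L\psi)_f:=\sum_g w_{fg}\,(\psi_f-\psi_g),$$
where $w_{fg}>0$ if the faces $f\ne g$ share a vertex, and $w_{fg}=0$ otherwise.

Suppose that $L\psi\ge0$. If $\psi$ attains its minimum at $f$, then it does so
at all faces sharing a vertex with $f$. So $\psi$ is constant and $L\psi=0$.
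Thus $L$ has rank $N-1$, and by Stiemke's lemma its image has a strictly
positive normal vector. The grids in $X$ form a manifold of dimension $N-1$.
Hence the differential of $\beta$ at $P$ is injective, and its image is that
of $L$.
\end{proof}

\section{Deformation to Equal Radii}\label{secdeform}

The identity \eqref{second} is hard to exploit at $P^0$, but it holds at every
grid in $X$. We now look for a grid where it is easy to evaluate. A grid is
{\em rhombic} if all its radii equal some $r$, and there are unit vectors $u,u'$
such that $x_{(p,q)}=2r(pu+qu')$ for all $(p,q)\in\ZZ^2$.

\begin{proposition}\label{rhombic}
The variety $X$ contains a rhombic grid.
\end{proposition}

\begin{proof}
Let $a_c^0$ and $\beta^0$ be the angles of $P^0$, and let $m_-$ and $m_+$ be the
smallest and largest coordinates of $\beta^0$. Write $\one=(1,\ldots,1)$ and
$$\Delta=\bigl\{(1-s)\beta^0+sm\one\ :\ 0\le s\le1,\ m_-\le m\le m_+\bigr\}.$$
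Let $K$ be the set of grids in $X$ whose vector of face angles lies in $\Delta$.
It contains $P^0$. We claim that $K$ is compact.

Consider a grid in $K$, with parameters $s$ and $m$. Put $m_c=m$ if $\eps_c=1$,
and $m_c=\pi-m$ otherwise. The numbers $a_c^*=(1-s)a_c^0+s\,m_c/2$ satisfy
\eqref{sums}. So the differences $a_c-a_c^*$ sum to zero around every vertex and
every face. Multiplying them by $\log r_i-\log R_f$ and using \eqref{sines}, we
obtain
\begin{equation}\label{energy}
\sum_c\,(a_c-a_c^*)\,\log\frac{\sin(\beta_c-a_c)}{\sin a_c}=0 .
\end{equation}
The pairs $(a_c^*,\beta_c)$ stay in a compact subset of
$\{0<a^*<\beta<\pi\}$. Hence each term of \eqref{energy} is uniformly bounded
above, and it tends to $-\infty$ as $a_c$ or $\beta_c-a_c$ tends to zero. So
$a_c$ and $\beta_c-a_c$ are bounded away from zero on $K$. By \eqref{sines} and
the connectedness of $G$, all ratios among the numbers $r_i$ and $R_f$ are
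bounded on $K$.

The triangles $x_i\,z\,O_f$ of a grid define a piecewise linear map
$\RR^2/\Gamma\to T$ that preserves the orientation on each piece. It induces
$\lambda$ on fundamental groups, so it has degree one. Adding the areas of the
triangles, we get $\sum_c r_iR_f\sin\beta_c=A$. Therefore the radii are bounded
above and away from zero on $K$, and the centers are bounded. These bounds show
that any sequence in $K$ has a subsequence converging to a grid. The limit lies
in $K$ because $X$ and $\Delta$ are closed. This proves the claim.

We next find a grid in $K$ whose face angles are all equal. If $m_-=m_+$ we take
$P^0$. Otherwise $\Delta$ is a triangle, and $s$ is an affine function on its
plane. Let $P\in K$ maximize $s$, and suppose that $s<1$ at $P$. Then the
coordinates of $\beta=\beta(P)$ lie in $[m_-,m_+]$ and are not all equal. Let
$\kappa$ be the positive normal vector from Proposition~\ref{monotone}, scaled
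so that $\kappa\cdot\one=1$. The number $m'=\kappa\cdot\beta$ satisfies
$m_-<m'<m_+$. Since $\kappa\cdot\one\ne0$, the hypersurface in
Proposition~\ref{monotone} meets the plane of $\Delta$ transversally. Near
$\beta$ the intersection is a smooth curve with tangent vector $m'\one-\beta$.
This vector points from $\beta$ to an interior point of the side $s=1$. So the
curve enters the interior of $\Delta$, and $s$ increases along it. This
contradicts the choice of $P$.

We thus have a grid in $X$ with $\beta=m\one$. For it, \eqref{energy} holds with
$a_c^*=\beta_c/2$. Each term is then negative unless $a_c=\beta_c/2$. Hence
$a_c=\beta_c/2$ for all $c$, and \eqref{sines} shows that all radii are equal.
All faces are rhombi with the same angle $m$ at the lower left corner. So the
grid is rhombic.
\end{proof}

We can now describe the neutral stresses of minimal support in any generic
packing, jammed or not.

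\begin{theorem}\label{neutral}
In a generic packing in a flat torus, the disks that carry a nonzero neutral
stress of minimal support form a stack.
\end{theorem}

\begin{proof}
We evaluate \eqref{second} at a rhombic grid in $X$. There all $\ell_e$ are
equal, and we may take $\omega=1$ on horizontal edges and $\omega=-1$ on
vertical edges. The identity also holds for complex deformations, since it holds
for their real and imaginary parts.

Let $\chi$ be a character of the finite group $\ZZ^2/\Gamma$, and set
$\chi_1=\chi(1,0)$ and $\chi_2=\chi(0,1)$. The two linear equations
$$(\chi_1-1)\,u\cdot\xi=(\chi_1+1)\,\rho,\qquad
(\chi_2-1)\,u'\cdot\xi=(\chi_2+1)\,\rho$$
have a nonzero solution $(\xi,\rho)\in\CC^2\times\CC$. They say that
$\dot x_i=\chi(i)\xi$ and $\dot r_i=\chi(i)\rho$ define a complex deformation.
We have $|\chi_j\mp1|^2=2\mp2\operatorname{Re}\chi_j$, so \eqref{second} becomes
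$$(\operatorname{Re}\chi_2-\operatorname{Re}\chi_1)\,
\bigl(|\xi|^2+|\rho|^2\bigr)=0 .$$
Thus every character is trivial on $(1,1)$ or on $(-1,1)$. The character group
is not the union of two proper subgroups. Hence $\Gamma$ contains $(1,1)$ or
$(-1,1)$. After rotating the labels by a right angle if necessary, we may assume
that $\Gamma$ contains $(-1,1)$. Then $(-1,1)$ and $(N,0)$ form a basis
of $\Gamma$.

We return to the packing $P^0$. Put $v=\lambda(-1,1)$, $v'=\lambda(N,0)$ and
$x_j=x_{(j,0)}$. Then $x_{(j,1)}=x_{j+1}+v$, so the first two conditions in the
definition of a stack hold. The face with lower left corner $x_j$ has the
diagonals $v$ and $x_{j+2}+v-x_j$. The second diagonal is orthogonal to $v$, and
its normal component is $y_j+y_{j+1}$. All faces have positive area, so we can
choose the unit normal to make all these sums positive. The disks at $x_j$ and
$x_{j+2}+v$ do not overlap. Hence
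\begin{equation}\label{gap}
y_j+y_{j+1}\ \ge\ r_j+r_{j+2}\qquad\text{for all }j .
\end{equation}
Since $y_{j+1}<r_{j+1}+r_{j+2}$, this gives $y_j>r_j-r_{j+1}$. Since
$y_{j-1}<r_{j-1}+r_j$, the same inequality for $j-1$ gives $y_j>r_{j+1}-r_j$.
So $y_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the packing is not isostatic. By Lemma~\ref{jam} it has two
independent stresses, and by Lemma~\ref{generic} it has a nonzero neutral
stress. Choose one of minimal support $G$. By Theorem~\ref{neutral}, the $N$
disks of $G$ form a stack. It remains to show that $N=n$.

The graph $G$ has $2N$ edges, and its equilibrium equations have rank at most
$2N-2$. So $G$ carries two independent stresses, while its neutral stresses form
a line. Hence some stress on $G$ has nonzero pressure. By Lemma~\ref{generic},
this pressure is proportional to the positive pressure from Lemma~\ref{jam}. So
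every disk belongs to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cases}]
Suppose that the packing is a stack. By the first equation in \eqref{stackeq},
the reflection that negates $v$ sends $v'$ to $v'+nv$. It therefore preserves
$\Lambda$, which proves (1). The inequalities \eqref{gap} hold in any stack.
Summing them, and writing $H=A/|v|$, we get
$$2H\ \ge\ \sum_{j=1}^n(r_j+r_{j+1})\ =\ \sum_{j=1}^n\sqrt{y_j^2+|v|^2/4}
\ \ge\ \sqrt{H^2+n^2|v|^2/4}.$$
Hence $n\le2\sqrt3\,A/|v|^2$, with equality only if all $y_j$ are equal. This
proves (2). For the square and hexagonal lattices, this bound and $n\ge2$ force
$|v|=d$ and $n\le3$. By \eqref{stackeq}, $n$ is even for the square lattice,
which proves (3). For the hexagonal lattice $n$ is odd, so $n=3$ and equality
holds. Then the three radii are equal, and the packing is not generic.
\end{proof}

\section{Sticky Disks and Polygonal Containers}\label{secpoly}

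We first drop the assumption that the packing is jammed. The second statement
below extends the sticky disk theorem of \cite{CGT} from the plane to all flat
tori.

\begin{corollary}
A generic packing of $n$ disks in a flat torus that contains no stack has at
most $2n-1$ contacts. A packing whose radii $r_1,\ldots,r_n$ are themselves
algebraically independent over $k$ has no nonzero stress, and it has at most
$2n-2$ contacts.
\end{corollary}

\begin{proof}
The number of contacts is at most $2n-2$ plus the dimension of the space of
stresses. In the first case this dimension is at most one, by
Lemma~\ref{generic} and Theorem~\ref{neutral}. In the second case there are
derivations with $D_jr_i=\delta_{ij}$. The proof of Lemma~\ref{generic} then
shows that every stress is neutral. If there were a nonzero stress, then the
argument in the proof of Theorem~\ref{main} would give one with nonzero
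pressure. So there is none.
\end{proof}

We now replace the torus by a convex polygon, and we let $k$ be the field
generated by the coordinates of its vertices. A tangency between a disk and a
side counts as a contact. A packing is jammed if it admits no motion at all.

\begin{theorem}\label{polygon}
In any convex polygon, a generic jammed packing of $n\ge2$ disks has exactly
$2n+1$ contacts, and its stress is unique up to scale.
\end{theorem}

\begin{proof}
We represent a contact of disk $i$ with a side by a half-edge, running from
$x_i$ to the point of contact in the direction $u_e$. Its linearized equation is
$h_i(u_e)=0$. Stresses and pressures are defined as before, by sums at the disks
only. Lemmas~\ref{jam} and~\ref{generic} hold with the same proofs, except that
$2n-2$ becomes $2n$.

Suppose that there are two independent stresses. Then there is a nonzero neutral
stress, and we choose one of minimal support. Let it involve $N$ disks and $E$
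contacts, $B$ of which are contacts with the sides. Lemma~\ref{generic} gives
$3N-E+1\ge N-1$, and Lemma~\ref{signs} gives $2E-B\ge4N$. Hence $B\le4$.

The other $E-B$ contacts form a connected simple plane graph on $N$ vertices,
and the $B$ half-edges lie in its unbounded face. We count the changes of sign
between consecutive contacts around the disks. There are at least $4N$ of them.
A bounded face whose boundary walk has length $l\ge3$ contains an even number of
changes, at most $l$, and hence at most $2l-4$. If the walk around the unbounded
face has length $l_0$, then that face contains at most $l_0+B$ changes. By
Euler's formula, the sum of $2l-4$ over all faces is $4N-8$. Therefore
$$4N\ \le\ (4N-8)-(2l_0-4)+l_0+B .$$
This says that $B\ge l_0+4$. So $l_0=0$, and the support consists of one disk
touching four sides.

Any three of these four contacts carry a nonzero stress, and it is not neutral
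by Lemma~\ref{signs}. Its pressure is concentrated on one disk. By
Lemma~\ref{generic}, it is proportional to the positive pressure from
Lemma~\ref{jam}. This is impossible for $n\ge2$. So the space of stresses has
dimension one, and there are $2n+1$ contacts.
\end{proof}

\begin{remark}
The hypothesis $n\ge2$ is needed in Theorem~\ref{polygon}. The disk inscribed in
a square is jammed, and it has four contacts instead of three.
\end{remark}

\end{document}
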